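# A short proof of the effective bounds for the torsion of elliptic curves over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an elementary proof of Parent's theorem that Kamienny's criterion is satisfied in large prime power level. It uses neither Manin's presentation of homology nor exponential sums, and it lowers the exponent in the theorem from 6 to 5.

## 1 Introduction

*Merel proved that the torsion of an elliptic curve over a number field is bounded in terms of the degree $d$ of the field ([Merel 96]). Parent made the bound effective ([Parent 95], [Parent 99]). His main theorem says that the first $D$ Hecke translates of the modular symbol $\{0,\infty\}$ on $X_0(p^n)$ are linearly independent modulo every prime, once $p^n$ exceeds an explicit multiple of $D^6$. His proof constructs two long paths in a graph on $\mathbb{P}^1(\mathbb{Z}/p^n\mathbb{Z})$, and joins them by means of Fourier analysis and the bounds of Weil and Salié for Kloosterman sums. Our purpose is to prove this theorem (Proposition 3) using only one family of loops on $X_0(p^n)$ and a count of the jumps of a step function. Section 3 contains the whole argument. So as not to borrow any statement from Parent's papers, we also give in an appendix a direct deduction of the torsion bound (Corollary 4). That deduction, like his, relies on the theorem of Kolyvagin and Logachev.*

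## 2 Outline of the proof

Let $K$ be a number field of degree $d$, let $E$ be an elliptic curve over $K$, and let $P\in E(K)$ have order $p^n$, with $p$ prime. Write $l$ for the least odd prime other than $p$, and $s$ for the least prime other than $p$. The first step is to produce a point of a modular curve that is $l$-adically close to a cusp. (The idea of passing to an isogenous curve is taken from [Parent 95], where the corresponding lemma is credited to Oesterlé.)

**Proposition 1** *If $p^n>16\,l^d$, there are a power $N\geq p^n/(l^d-1)$ of $p$ and a non-cuspidal point of $X_0(N)(K)$ that reduces to the cusp $\infty$ at every place above $l$.*

For a power $N$ of $p$, put $X=X_0(N)$ and $H=H_1(X,\text{cusps};\mathbb{Z})$. For $x,y\in\mathbb{P}^1(\mathbb{Q})$, the modular symbol $\{x,y\}\in H$ is the class of the geodesic from $x$ to $y$. The Hecke operators $T_r$, $r\geq 1$, act on $H$. We use Kamienny's criterion ([Kamienny 92]) in the form given to it by Merel, Oesterlé and Parent:

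**Proposition 2** *If a non-cuspidal point of $X(K)$ reduces to $\infty$ at every place above $l$, then $T_1\{0,\infty\},\dots,T_{sd}\{0,\infty\}$ are linearly dependent in $H\otimes\mathbb{F}_l$.*

These two reductions are known, and are proved again in Section 4. The main result is:

**Proposition 3** *Let $D\geq 2$ be an integer and let $N\geq 16D^5$ be a prime power. Then $T_1\{0,\infty\},\dots,T_D\{0,\infty\}$ are linearly independent in $H\otimes\mathbb{F}$, for every field $\mathbb{F}$.*

With $D=sd$, this contains Proposition 5 of [Parent 95], which assumes $N>C^2D^6$ with $C=4096\pi^2/(2\sqrt2-1)$. It also contains the refinement in [Parent 99], which assumes $N\geq 65D^6$, or $N\geq 129D^6$ if $p=2$.

By the three propositions, either $p^n\leq 16\,l^d$ or $p^n/(l^d-1)<16(sd)^5$. The first inequality implies the second, whence:

**Corollary 4** *Suppose that an elliptic curve over a number field of degree $d$ has a rational point of prime power order $p^n$. Then:*

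1. *$p^n<16\,(3^d-1)(2d)^5$ if $p\geq5$;*

2. *$p^n<16\,(5^d-1)(2d)^5$ if $p=3$;*

3. *$p^n<16\,(3^d-1)(3d)^5$ if $p=2$.*

Here is the idea of Proposition 3. A linear relation defines a step function $G$ whose jumps lie at fractions of denominator at most $D$. Intersecting the relation with a loop gives $G(a/u)=G(b/u)$ whenever the inverses of $Na$ and $Nb$ modulo $u$ are suitably close. We are free to choose $u$, and we take a square $w^2$, for which inversion is an affine map on each residue class modulo $w$. This shows that $G$ has four times as many jumps as itself, hence none.

**Remarks** *Testing independence by intersection with loops is the method of [Merel 96], where the loops are found with Kloosterman sums. The closest precedent for our argument is due to Oesterlé (see [DKSS 23], Section 6). In prime level, he uses an auxiliary odd modulus to reduce independence to the rank of an explicit matrix, which is then computed for small $d$. What we add is the square modulus and the count of jumps, which work for all $D$, together with a derivation that needs no intersection formula. The behaviour of inversion modulo a square is classical: it underlies the evaluation of Kloosterman sums in [Salié 31].*

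*In prime level and characteristic zero, [VanderKam 00] obtains the better exponent $2+\varepsilon$ analytically, but this does not give independence modulo $l$. The recent paper [Yap 26] reproves uniform boundedness for points of prime order without the theorem of Kolyvagin and Logachev. It works with supersingular points in prime level, and does not give explicit bounds for prime powers.*

## 3 Proof of Proposition 3

Let $N$ be a power of $p$, and let $\mathcal{F}$ be the set of rational numbers with denominator at most $D$. The symbol $\{z,\infty\}$ depends only on $z$ modulo 1, and by the definition of the Hecke operators,

$$T_r\{0,\infty\}=\sum_{\substack{t\mid r\\ \gcd(r/t,N)=1}}\ \sum_{b=0}^{t-1}\{b/t,\infty\}.\tag{1}$$

The class of $1/r$ in $\mathbb{Q}/\mathbb{Z}$ occurs exactly once in this sum, and does not occur in the sums for $T_1,\dots,T_{r-1}$. It is therefore enough to prove that *the symbols $\{z,\infty\}$, $z\in\mathcal{F}/\mathbb{Z}$, are linearly independent in $H\otimes\mathbb{F}$.* Suppose that

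$$\sum_{z\in\mathcal{F}/\mathbb{Z}}\lambda(z)\,\{z,\infty\}=0,\qquad \lambda(z)\in\mathbb{F}.\tag{2}$$

Let $G:\mathbb{R}\setminus\mathcal{F}\to\mathbb{F}$ be a step function that jumps by $\lambda(z)$ at each $z\in\mathcal{F}$. Thus, for $x<y$,

$$G(y)-G(x)=\sum_{z\in\mathcal{F},\ x<z<y}\lambda(z).$$

For $x\in\mathbb{Q}$, let $V_x$ be the path on $X$ traced by the vertical geodesic from $x$ to $\infty$. It starts at the cusp $0$ exactly when the denominator of $x$ is prime to $N$, and at the cusp $\infty$ exactly when that denominator is divisible by $N$. Let $W$ be the involution of $X$ induced by $\tau\mapsto-1/(N\tau)$. It exchanges these two cusps.

**Lemma 5** *Let $a,a',b$ be integers and $u,t$ positive integers.*

1. *If $ut<N$ and $a/u-b/t\notin\mathbb{Z}$, then $V_{a/u}$ and $V_{b/t}$ meet only at cusps.*

2. *If $Naa'\equiv-1 \pmod u$, then $W$ maps $V_{a/u}$ onto $V_{a'/u}$, reversing its direction.*

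**Proof** 1) Suppose that $\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\Gamma_0(N)$ sends a point $\tau$ of the upper half-plane with real part $a/u$ to a point $\tau'$ with real part $b/t$. Then $\gamma\neq0$, and $(\gamma\tau+\delta)(\alpha-\gamma\tau')=1$. For a non-real number $\zeta$, we have $0\leq\operatorname{Re}(\zeta)\operatorname{Re}(1/\zeta)<1$. Taking $\zeta=\gamma\tau+\delta$ and multiplying by $ut$ gives

$$0\leq(\gamma a+\delta u)(\alpha t-\gamma b)<ut.$$

The integer in the middle is congruent to $\alpha\delta ut\equiv ut$ modulo $N$. This is impossible when $ut<N$.

2) Write $uv=1+Naa'$. The map $\tau\mapsto-1/(N\tau)$, followed by $\begin{pmatrix}v&a'\\ Na&u\end{pmatrix}\in\Gamma_0(N)$, sends $a/u$ to $\infty$ and $\infty$ to $a'/u$. $\square$

**Lemma 6** *Let $u,a,a',b,b'$ be integers with $D<u<N/D$ and $Naa'\equiv Nbb'\equiv-1\pmod u$. If no element of $\mathcal{F}$ lies between $a'/u$ and $b'/u$, then $G(a/u)=G(b/u)$.*

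**Proof** The four fractions are in lowest terms, so none belongs to $\mathcal{F}$. For $Y$ large, the line $\operatorname{Im}\tau=Y$ maps to a small circle around the cusp $\infty$. No path $V_z$ with $z\in\mathcal{F}$ starts at that cusp. We can therefore take $Y$ so large that each of these finitely many paths meets the circle just once, transversally, at $z+iY$.

If the denominator of $z\in\mathcal{F}$ is prime to $N$, then $W(V_z)$ is the reverse of some $V_{z'}$ with $z'\in\mathcal{F}$, by Lemma 5(2). Otherwise $W(V_z)$ is a compact set that does not contain $\infty$, and after increasing $Y$ it misses the circle. In both cases $W(V_z)$ misses the image $I$ in $X$ of the horizontal segment from $b'/u+iY$ to $a'/u+iY$. Hence $W(I)$ meets no $V_z$ with $z\in\mathcal{F}$. By Lemma 5(2), the path $W(I)$ leads from a point of $V_{b/u}$ to a point of $V_{a/u}$.

Now form a loop in $X\setminus\{\text{cusps}\}$ from four pieces: go horizontally from $a/u+iY$ to $b/u+iY$, then down $V_{b/u}$, then along $W(I)$, and finally up $V_{a/u}$. By Lemma 5(1) and the previous paragraph, only the first piece can meet a path $V_z$ with $z\in\mathcal{F}$. It crosses $V_z$ once for each element of $z+\mathbb{Z}$ between $a/u$ and $b/u$, always in the same direction. Intersection with this loop is a linear form on $H$. Applied to (2), it gives $G(b/u)-G(a/u)=0$. $\square$

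**Proof of the proposition** One of the odd numbers $4D^2-3$ and $4D^2-1$ is prime to $p$. Call it $w$, and put $u=w^2$. Then

$$w>4D(D-1)\geq 2D,\qquad D<u<N/D.$$

Choose an integer $c$ with $2Nc\equiv-1\pmod u$. For $j\in\mathbb{Z}$, put

$$a=c+jw,\quad a'=2+4Njw,\qquad b=2c+4jw,\quad b'=1+4Njw.$$

Modulo $u=w^2$ we have

$$aa'\equiv 2c+2jw(1+2Nc)\equiv2c,\qquad bb'\equiv 2c+4jw(1+2Nc)\equiv 2c,$$

so $Naa'\equiv Nbb'\equiv-1$. The fractions $b'/u$ and $a'/u$ exceed $4Nj/w$ by $1/w^2$ and $2/w^2$. An element of $\mathcal{F}$ that exceeds $4Nj/w$ does so by at least $1/(wD)>2/w^2$. Lemma 6 therefore applies, and gives

$$G(x_j)=G(y_j)\quad\text{for all } j\in\mathbb{Z},\qquad\text{where}\quad x_j=\frac{c}{u}+\frac{j}{w},\quad y_j=\frac{2c}{u}+\frac{4j}{w}.\tag{3}$$

Let $J$ be the number of $z\in\mathcal{F}/\mathbb{Z}$ with $\lambda(z)\neq0$. Distinct elements of $\mathcal{F}$ are at distance at least $1/(D(D-1))>4/w$. So each interval $(x_j,x_{j+1})$ or $(y_j,y_{j+1})$ contains at most one of them, and $G$ takes different values at its two ends exactly when it contains a $z$ with $\lambda(z)\neq0$.

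Since $x_w=x_0+1$, there are exactly $J$ indices $0\leq j<w$ with $G(x_j)\neq G(x_{j+1})$. Since $y_w=y_0+4$, there are exactly $4J$ indices $0\leq j<w$ with $G(y_j)\neq G(y_{j+1})$. By (3), these are the same indices. The integer $J$ thus satisfies $J=4J$, so $J=0$ and the relation (2) is trivial. $\square$

## 4 Appendix: proofs of the two reductions

Nothing in this section is needed for Proposition 3. We use the following published results.

**(a) Local theory** ([Silverman 86], Chapter VII; [Tate 95]). Let $E$ be an elliptic curve over a finite extension $L$ of $\mathbb{Q}_l$, with residue field $k$. Unless $E$ has split multiplicative reduction, $E(L)$ has a pro-$l$ subgroup of index at most $4(1+\sqrt{|k|})^2$. If it has split multiplicative reduction, then $E$ and all curves $L$-isogenous to it are Tate curves $\mathbb{G}_m/q^{\mathbb{Z}}$ over $L$. Isogenies between Tate curves are induced by power maps of $\mathbb{G}_m$.

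**(b) The cusp** ([Deligne-Rapoport 73], Chapter VII). For $l\nmid N$, the curve $X$ has good reduction at $l$, and $q$ is a coordinate, defined over $\mathbb{Z}_l$, on the residue disc of $\infty$. The point with coordinate $q\neq0$ is $(\mathbb{G}_m/q^{\mathbb{Z}},\mu_N)$.

**(c) Hecke theory** ([Atkin-Lehner 70], [Diamond-Im 95]). Let $S=S_2(\Gamma_0(N))$, and let $\mathbb{T}\subset\operatorname{End}(S)$ be the ring generated by the $T_r$. Integration identifies $H_1(X;\mathbb{R})$ with $\operatorname{Hom}_{\mathbb{C}}(S,\mathbb{C})$, compatibly with the $T_r$. Every additive map $\mathbb{T}\to\mathbb{C}$ has the form $t\mapsto a_1(tf)$ for some $f\in S$, and $a_1(T_rf)=a_r(f)$. The space $S$ is the direct sum, over the newforms $g$ of level $M\mid N$, of the spaces $S_g$ spanned by the $g(m\tau)$ with $m\mid N/M$. The $T_r$ with $r$ prime to $N$ act on $S_g$ by the real scalars $a_r(g)$, and these determine $g$. In particular the projector $t_g$ onto $S_g$ lies in $\mathbb{T}\otimes\mathbb{R}$.

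**(d) Rank zero** ([Kolyvagin-Logachev 90]; also [Kato 04], Corollary 14.3). If $g$ is such a newform and $L(g,1)\neq0$, the associated quotient $A_g$ of $J_0(M)$ has finitely many rational points.

**(e) Abelian integrals** ([Coleman 85]). Let $l\nmid N$, and let $\pi$ be a morphism over $\mathbb{Q}_l$ from $X$ to an abelian variety $A$ with good reduction, such that $\pi(\infty)=0$. Let $\omega$ be an invariant differential on $A$, with $\pi^*\omega=\sum_{r\geq1}a_rq^r\,dq/q$. There is a homomorphism $\log_\omega:A(\overline{\mathbb{Q}}_l)\to\overline{\mathbb{Q}}_l$ such that $\log_\omega\circ\,\pi=\sum_{r\geq1}a_rq^r/r$ on the residue disc of $\infty$.

**Proof of Proposition 1** Since $p^n>16\,l^d\geq4(1+l^{d/2})^2$, the curve $E$ is a Tate curve at every place $v$ above $l$, by (a). Let $p^m$ be the largest power of $p$ not exceeding $l^d-1$, and put $N=p^{n-m}$. Let $\psi:E\to E'=E/\langle P\rangle$ be the quotient map. The group $\psi(E[p^n])$ is cyclic of order $p^n$ and Galois stable. Let $B$ be its subgroup of order $N$.

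Fix $v$ above $l$, and view $\mu_{p^n}$ inside the Tate curve $E$. The elements of $\mu_{p^n}\cap\langle P\rangle$ are roots of unity of $K_v$ of order prime to $l$. They inject into the multiplicative group of the residue field, so there are at most $p^m$ of them. Thus $\psi(\mu_{p^n})$ has order at least $N$, and contains $B$. By (a), it consists of roots of unity in the Tate curve $E'$, so $B=\mu_N$. By (b), the point $(E',B)\in X_0(N)(K)$ reduces to $\infty$ at $v$. $\square$

**Proof of Proposition 2** We carry out the formal immersion argument of Mazur and Kamienny with $l$-adic integrals, as in Chabauty's method for symmetric powers ([Siksek 09]). The use of (d) is Merel's. Let $y\in X(K)$ be the given point. Its images $y_1,\dots,y_d$ under the embeddings $K\to\overline{\mathbb{Q}}_l$ have coordinates $q_i$ with $0<|q_i|<1$. Put $\Sigma_r=q_1^r+\dots+q_d^r$.

The cusps $b/s$ are all equivalent to $0$. So, by (1), the element

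$$\eta=(T_s-s-1)\{0,\infty\}$$

has zero boundary, and lies in $H_1(X;\mathbb{Z})\subset H$. Let $\phi:H\to\mathbb{Z}$ be any linear form. We first show that

$$\sum_{r\geq1}\phi(T_r\eta)\,\frac{\Sigma_r}{r}=0.\tag{4}$$

By (c), there is $f\in S$ with $a_1(tf)=\phi(t\eta)$ for all $t\in\mathbb{T}\otimes\mathbb{R}$. Its coefficients are the integers $\phi(T_r\eta)$. Suppose that $L(g,1)=0$. Then every form in $S_g$ has zero integral from $0$ to $\infty$, so every form in $S$ has zero integral over $t_g\eta$. Hence $t_g\eta=0$, and $a_r(t_gf)=\phi(T_rt_g\eta)=0$ for all $r$. It follows that $f$ is a linear combination of forms $g(m\tau)$ with $L(g,1)\neq0$.

For each such pair $(g,m)$, compose the map $X\to X_0(M)$, $\tau\mapsto m\tau$, with the natural map $X_0(M)\to A_g$ sending $\infty$ to $0$. Let $\pi:X\to A$ be the product of these morphisms. Then $f\,dq/q=\pi^*\omega$ for an invariant differential $\omega$ on $A$. We may take $\omega$ defined over $\mathbb{Q}$, because $\pi$ and $f\,dq/q$ are. The point $\sum_i\pi(y_i)$ lies in $A(\mathbb{Q})$, which is finite by (d). It is therefore killed by $\log_\omega$, and (e) gives (4).

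The $q_i$ are non-zero and are permuted by $\operatorname{Gal}(\overline{\mathbb{Q}}_l/\mathbb{Q}_l)$. We can thus write

$$\prod_{i=1}^d(1-q_iZ)=1+l^kQ(Z),\qquad Q=c_1Z+\dots+c_dZ^d\in\mathbb{Z}_l[Z],$$

with $k\geq1$ and $Q\not\equiv0\pmod l$. As $l$ is odd, $l^{kj}/j\in l^{k+1}\mathbb{Z}_l$ for all $j\geq2$. Taking formal logarithms gives

$$-\sum_{r\geq1}\frac{\Sigma_r}{r}Z^r\equiv l^kQ(Z)\pmod{l^{k+1}\mathbb{Z}_l[[Z]]}.$$

Now (4) yields $\sum_{r\leq d}c_r\,\phi(T_r\eta)\equiv0\pmod l$. Since $H$ is free and $\phi$ is arbitrary,

$$\sum_{r=1}^dc_r\,T_r(T_s-s-1)\{0,\infty\}=0\quad\text{in } H\otimes\mathbb{F}_l.$$

We have $T_rT_s=T_{rs}+sT_{r/s}$, where the last term is omitted if $s\nmid r$. So this is a relation among $T_1\{0,\infty\},\dots,T_{sd}\{0,\infty\}$. It is non-trivial: if $r$ is the largest index with $c_r\not\equiv0\pmod l$, the coefficient of $T_{rs}\{0,\infty\}$ is $c_r$. $\square$
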